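\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rr}{\mathsf R}
\newcommand{\lf}{\mathsf L}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}

\title[Geometric mixtures and the HYC random walk]{Geometric Mixtures and the ``Have Your Cookie and Eat It'' Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pinsky's ``have your cookie and eat it'' walk steps right from a site with probability $p$ until its first left step from that site, and is unbiased there afterwards. Carper recently proved Pinsky's conjectures that the escape probability is $(3p-2)/(2p-1)$ for $p>2/3$ and that the speed is $4p-3$ for $p\ge 3/4$. We give an elementary proof. The stationary distribution of the associated branching process is an explicit mixture of geometric distributions, and both formulas are telescoping sums. We also give short proofs of Carper's theorems on general branching processes with geometric emigration, using only the weaker of his two sets of moment assumptions.
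\end{abstract}

\maketitle

\section{Introduction}

In a \emph{cookie random walk} \cite{BW03,Zer05}, the bias that the walker feels at a site depends on its earlier visits there. We study the ``have your cookie and eat it'' (HYC) walk $(X_n)$ of Pinsky \cite{Pin10}. Fix $p\in(1/2,1)$. The walk moves on $\Z$ by nearest-neighbor steps. From a site it has never departed to the left, it steps right with probability $p$. From any other site it steps right with probability $1/2$.

The walk starts at $0$, except under $P_x$, where it starts at $x$. We write $T_x=\inf\{n\ge0:X_n=x\}$, $\N_0=\{0,1,2,\dots\}$, and
\[
\rho=\frac{p}{1-p}.
\]
The values $p=2/3$ and $p=3/4$ correspond to $\rho=2$ and $\rho=3$.

\subsection{Earlier results and our contributions}
Pinsky showed that the walk is transient exactly when $p>2/3$, and that its speed is zero for $p<3/4$ and positive for $p>3/4$. He conjectured the next two theorems, and proved the first for $p\ge3/4$ and the second for $p\ge10/11$. As reported in \cite{Car26}, Letterhos \cite{Let21} extended the latter range to $p>4/5$. The full statements are due to Carper \cite[Theorems 1.3 and 1.4]{Car26}.

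\begin{theorem}[Escape probability]\label{thm escape}
For every $p>2/3$, we have $P_1(T_0=\infty)=\frac{3p-2}{2p-1}$.
\end{theorem}

\begin{theorem}[Speed]\label{thm speed}
For every $p\ge3/4$, we have $X_n/n\to4p-3$ almost surely.
\end{theorem}

Both quantities can be read off from the stationary distribution $\pi$ of a branching process with migration. Carper's proof, the only one we know, iterates a functional equation for the generating function of $\pi$, following Basdevant and Singh \cite{BS08}. It then extracts the answer from higher-order expansions of an orbit, a product along that orbit, and a sum of such products.

We compute $\pi$ itself. Let $\gamma_j$ be the geometric distribution on $\N_0$ with mean $j$. One step of the branching process sends $\gamma_j$ to a mixture of $\gamma_{j+1}$ and $\gamma_0$. It follows that for $p>2/3$,
\begin{equation}\label{pi}
\pi=\sum_{j\ge0}w_j\gamma_j,\qquad w_j=\frac{\rho-2}{\rho}\prod_{i=1}^{j}\frac{i+1}{i+\rho}.
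\end{equation}
The two theorems then reduce to three telescoping sums, and no generating functions are needed. We have not found \eqref{pi} in the literature.

Carper also proves four theorems about a more general branching process. We do not need them for the walk, but we reprove all four. One renewal identity gives the life-period asymptotics, the recurrence classification and $\pi(0)$. One convexity inequality gives the stationary mean. These proofs do not use the third moments of the immigration or the fourth moment of the offspring, which \cite{Car26} requires for the mean and for one boundary case.

\subsection{Overview of the paper}
Section \ref{sec reduction} recalls how the walk is encoded by a branching process. Section \ref{sec general} states the results for the general process, and Section \ref{sec proofs} proves them. Section \ref{sec hyc} derives \eqref{pi}. \emph{Sections \ref{sec reduction} and \ref{sec hyc} by themselves are a complete proof of Theorems \ref{thm escape} and \ref{thm speed}.} We take as known only textbook facts on countable Markov chains, Birkhoff's ergodic theorem and, in Section \ref{sec proofs}, Karamata's Tauberian theorem.

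\section{Reduction to a branching process}\label{sec reduction}

This reduction goes back to Kesten, Kozlov and Spitzer \cite{KKS75}. It was applied to cookie walks in \cite{BS08} and to the HYC walk in \cite{Pin10}. We include the proof for completeness.

Attach to each site an independent infinite word in the letters $\rr$ and $\lf$. Each letter is $\rr$ with probability $p$ until an $\lf$ has appeared, and with probability $1/2$ afterwards. On its $i$th visit to $x$, the walk obeys the $i$th letter of the word at $x$. Every step is to the right with conditional probability at least $1/2$. So the walk dominates a simple random walk, and $T_n<\infty$ a.s.\ for all $n\ge0$.

Let $\phi_x(k)$ be the number of $\lf$'s before the $(k+1)$st $\rr$ in the word at $x$. The maps $\phi_x$ are i.i.d., so
\[
V_{n+1}=\phi_n(V_n)
\]
defines a Markov chain on $\N_0$. All of its transition probabilities are positive.

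Let $D_x^n$ count the left steps from $x$ before time $T_n$, so that $D_n^n=0$. For $0\le x<n$, the walk makes $D_{x+1}^n+1$ right steps from $x$ before $T_n$, and its last step from $x$ before $T_n$ is one of them. Hence $D_x^n=\phi_x(D_{x+1}^n)$, that is,
\begin{equation}\label{composition}
D_x^n=\phi_x\circ\phi_{x+1}\circ\dots\circ\phi_{n-1}(0).
\end{equation}
In particular, $D_x^n$ has the law of $V_{n-x}$ given $V_0=0$.

\begin{lemma}\label{lem reduction}
Suppose $V$ has a stationary distribution $\pi$, with mean $\bar\pi\le\infty$. Then $P_1(T_0=\infty)=\pi(0)$, and $X_n/n\to1/(1+2\bar\pi)$ almost surely.
\end{lemma}

\begin{proof}
As $n\to\infty$, $D_x^n$ increases to the total number $D_x$ of left steps from $x$. Since $V_n$ converges in law to $\pi$, the variable $D_0$ has law $\pi$. Thus $P_1(T_0=\infty)=P(D_0=0)=\pi(0)$.

Since $D_0<\infty$, the walk makes finitely many excursions below $0$, each of finite length. Therefore, almost surely,
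\[
T_n=n+2\sum_{x=0}^{n-1}D_x^n+O(1),\qquad\text{and}\qquad
\sum_{x=0}^{n-m}D_x^{x+m}\le\sum_{x=0}^{n-1}D_x^n\le\sum_{x=0}^{n-1}D_x\quad(1\le m\le n).
\]
By \eqref{composition}, each of $D_x^{x+m}$ and $D_x$ is a fixed function of $(\phi_x,\phi_{x+1},\dots)$. By the ergodic theorem, the two outer sums divided by $n$ tend to $E[D_0^m]$ and $\bar\pi$. As $E[D_0^m]\uparrow\bar\pi$, we get $T_n/n\to1+2\bar\pi$ a.s.

Finally, $n-(T_{n+1}-T_n)\le X_k\le n$ for $T_n\le k<T_{n+1}$. If $\bar\pi<\infty$, then $T_{n+1}-T_n=o(n)$ and the claim follows. If $\bar\pi=\infty$, then $X_k/k\le n/T_n\to0$, and $X_k$ is bounded below.
\end{proof}

\section{The general branching process with geometric emigration}\label{sec general}

The process introduced in \cite{Car26} is
\[
Y_{n+1}=\Bigl(J_n+\sum_{m=1}^{Y_n+I_n-K_n}\xi_{m,n}\Bigr)\ind{K_n<Y_n+I_n}.
\]
Here $I_n,J_n,K_n,\xi_{m,n}$ are copies of $\N_0$-valued variables $I,J,K,\xi$, independent of one another and of $Y_0$. The emigration is geometric: $P(K\ge k)=p^k$, so $E[K]=\rho$. In this section and the next, $p$ may be any number in $(0,1)$. We assume throughout that
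\[
J\ge1,\qquad P(I=0)<1,\qquad E[\xi]=1,\qquad \sigma^2:=\Var(\xi)>0,\qquad E[I^2+J^2+\xi^3]<\infty.
\]
The moment conditions are Assumption A of \cite{Car26}. Put
\[
\mu=E[I],\qquad\nu=E[J],\qquad\theta=\frac{2}{\sigma^2}(\mu+\nu-\rho).
\]
The chain $V$ is the case $I=J=1$, $\xi\sim\gamma_1$, with $K$ the number of $\rr$'s before the first $\lf$.

Every state leads to $0$ in one step with positive probability. So the chain is irreducible and aperiodic on the set of states accessible from $0$, and the classification below refers to that set. The next four theorems contain Theorems 3.1--3.4 of \cite{Car26}.

\subsection{Results on recurrence and life-periods}

\begin{theorem}\label{thm class}
The chain $Y$ is transient for $\theta>1$, null recurrent for $0\le\theta\le1$, and positive recurrent for $\theta<0$.
\end{theorem}

Let $\tau=\inf\{n\ge1:Y_n=0\}$. The \emph{life-period} of \cite{Car26} is $\tau$ for one particular initial law, namely that of the first nonzero value of the chain started at $0$. This law has finite mean.

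\begin{theorem}\label{thm life}
Let $Y_0$ have any law with finite mean, and put $\kappa=\frac2{\sigma^2}(E[Y_0]+\mu)$. With the positive constants $c_1,c_2,c_3$ given in \eqref{constants},
\[
P(\tau>n)\sim
\begin{cases}
c_1&\text{if }\theta>1,\\
c_2/\log n&\text{if }\theta=1,\\
c_3\,n^{\theta-1}&\text{if }0<\theta<1,\\
\kappa/n&\text{if }\theta=0.
\end{cases}
\]
If $\theta<0$, then $E[\tau]=1-\kappa/\theta$.
\end{theorem}

\subsection{Results on the stationary distribution}
For $\theta<0$, let $\pi$ be the stationary distribution and $\bar\pi$ its mean. In this case $\rho-\nu>\mu>0$, and we set
\[
\eta=\frac{\mu}{\rho-\nu},\qquad
\Delta=E[I(I-1)]+\eta\bigl(E[J(J-1)]+2\mu\nu+2\rho\bigr)>0.
\]

\begin{theorem}\label{thm mean}
We have $\bar\pi=\infty$ for $-1\le\theta<0$, and
\begin{equation}\label{mean}
\bar\pi=\eta\nu-\frac{\Delta}{\sigma^2(1+\theta)}\qquad\text{for }\theta<-1.
\end{equation}
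\end{theorem}

\begin{theorem}\label{thm zero}
For $\theta<0$, we have $\pi(0)=1-\eta=\frac{\mu+\nu-\rho}{\nu-\rho}$.
\end{theorem}

\begin{remark}
In \cite{Car26} the mean is written as
\[
\frac{-\theta\mu}{4(\theta+1)(\nu-\rho)}\Bigl(\theta\sigma^2-2\mu+\frac{4\nu}{\theta}+\frac{2\Var(I)}{\mu}-\frac{4\Var(I+J+K)}{\sigma^2\theta}\Bigr).
\]
To compare, put $d=\mu+\nu-\rho=\theta\sigma^2/2$ and multiply both formulas by $\sigma^2(1+\theta)$. This one becomes $\eta\nu\sigma^2-\mu d-\Var(I)-\eta\Var(J+K)$, and \eqref{mean} becomes $\eta\nu\sigma^2+2\eta\nu d-\Delta$. Since $\Var(K)=\rho+\rho^2$, their difference is $(\rho-\nu-1)\bigl(\mu-\eta(\rho-\nu)\bigr)=0$.
\end{remark}

\section{Proofs for the general branching process}\label{sec proofs}

Let $I(s),J(s),F(s)$ be the generating functions of $I,J,\xi$. Then $F(s)>s$ on $[0,1)$, and
\begin{equation}\label{taylor}
F(s)-s=\tfrac{\sigma^2}{2}(1-s)^2+O\bigl((1-s)^3\bigr).
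\end{equation}
Put $G(s)=1+\rho-\rho/s=(1-p/s)/(1-p)$. Let $N\in\N_0$ be independent of $K$, and let $0<s\le1$. Summing a finite geometric series gives
\begin{equation}\label{geometric}
G(s)\,E\bigl[s^{N-K};K<N\bigr]=E[s^N]-E[p^N],\qquad\text{where }E[p^N]=P(K\ge N).
\end{equation}

\subsection{Proofs of the results on recurrence and life-periods}
Life-periods of branching processes with migration have a long history; see \cite{Zub72,Vat77,YM83}. From \cite{Car26} we keep the plan of following the orbit of $p$ under $F$ and applying a Tauberian theorem, including the idea of differentiating first when $\theta=0$. The saving comes from killing the chain at $0$ instead of stopping it there. This replaces Carper's system of two equations by a single renewal identity, whose terms are nonnegative.

Define
\[
s_0=p,\qquad s_{n+1}=F(s_n),\qquad M(s)=\frac{I(s)J(s)}{G(F(s))},\qquad a_n=\prod_{k=0}^{n-1}M(s_k).
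\]
Since $F(s)>p$ on $[p,1]$, the function $M$ is positive and $C^2$ there.

\begin{lemma}\label{lem renewal}
For all $n\ge0$, we have $\sum_{k=0}^n a_kP(\tau=n+1-k)=a_nE\bigl[s_n^{Y_0+I}\bigr]$.
\end{lemma}

\begin{proof}
Let $f_n(y)=a_nI(s_n)s_n^y$ and $Qf(y)=E[f(Y_1);Y_1>0\mid Y_0=y]$. Since $J\ge1$,
\[
f_0(y)=P(K\ge y+I)=P(Y_1=0\mid Y_0=y),
\]
and so $Q^mf_0(y)=P(\tau=m+1\mid Y_0=y)$. Average over $J$ and the offspring, and then apply \eqref{geometric} with $N=y+I$. This gives
\[
Qf_n(y)=a_nI(s_n)J(s_n)\,E\bigl[s_{n+1}^{\,y+I-K};K<y+I\bigr]=f_{n+1}(y)-a_{n+1}f_0(y).
\]
By induction, $f_n=\sum_{k=0}^na_kQ^{n-k}f_0$. Now average over $Y_0$.
\end{proof}

Put $b_n=a_n\bigl(1-E[s_n^{Y_0+I}]\bigr)>0$.

\begin{lemma}\label{lem asymptotics}
There is $c\in(0,\infty)$ such that $a_n\sim cn^{-\theta}$ and $b_n\sim c\kappa n^{-\theta-1}$. If $\theta=0$, then also $a_{n+1}-a_n=O(n^{-2})$.
\end{lemma}

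\begin{proof}
The numbers $u_n=1-s_n$ decrease to $0$, and \eqref{taylor} gives $u_{n+1}^{-1}-u_n^{-1}=\sigma^2/2+O(u_n)$. Summing shows first that $u_n\sim2/(\sigma^2n)$, and then that $u_n^{-1}=\sigma^2n/2+O(\log n)$. Since $M(1)=1$ and $M'(1)=\mu+\nu-\rho=\theta\sigma^2/2$,
\[
M(s_n)=1-\tfrac12\theta\sigma^2u_n+O(u_n^2)=1-\theta/n+O(n^{-2}\log n).
\]
Taking logarithms and summing gives $a_n\sim cn^{-\theta}$. If $\theta=0$, the first equality gives $M(s_n)-1=O(n^{-2})$. Lastly, $1-E[s_n^{Y_0+I}]\sim(E[Y_0]+\mu)u_n\sim\kappa/n$.
\end{proof}

We use Karamata's theorem in the following form \cite[XIII.5, Theorem 5]{Fel71}. Let $x_n\ge0$, let $\alpha\ge0$, and let $L$ be slowly varying at infinity. Then
\[
\sum_nx_nt^n\sim(1-t)^{-\alpha}L\Bigl(\frac1{1-t}\Bigr)\ \text{ as }t\uparrow1
\quad\Longleftrightarrow\quad
\sum_{k<n}x_k\sim\frac{n^\alpha L(n)}{\Gamma(\alpha+1)}.
\]
If $x_n$ is monotone and $\alpha>0$, both are equivalent to $x_n\sim n^{\alpha-1}L(n)/\Gamma(\alpha)$.

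\begin{proof}[Proof of Theorem \ref{thm life}]
For $0\le t<1$, let $A(t)=\sum a_nt^n$ and $B(t)=\sum b_nt^n$. Let $q_n=P(\tau>n+1)$, a monotone sequence. Lemma \ref{lem renewal} says that $A(t)E[t^{\tau-1}]=A(t)-B(t)$, with $t^\infty=0$. Hence
\[
U(t):=\sum_{n\ge0}q_nt^n=\frac{1-E[t^{\tau-1}]}{1-t}=\frac{B(t)}{(1-t)A(t)}.
\]
We let $t\uparrow1$, write $\Lambda=\log\frac1{1-t}$, and apply Lemma \ref{lem asymptotics}.

\emph{The case $\theta>0$.} Here $0<B(1)<\infty$. For $\theta>1$, $\theta=1$ and $\theta<1$ respectively, $A(t)$ is asymptotic to $A(1)<\infty$, to $c\Lambda$, and to $c\,\Gamma(1-\theta)(1-t)^{\theta-1}$. Karamata's theorem applied to $U$ gives the first three claims, with
\begin{equation}\label{constants}
c_1=\frac{B(1)}{A(1)},\qquad c_2=\frac{B(1)}{c},\qquad c_3=\frac{B(1)}{c\,\Gamma(\theta)\Gamma(1-\theta)}.
\end{equation}

\emph{The case $\theta<0$.} Here $B(t)\sim c\kappa\,\Gamma(-\theta)(1-t)^\theta$ and $(1-t)A(t)\sim c\,\Gamma(1-\theta)(1-t)^\theta$. Thus $E[\tau]-1=U(1-)=-\kappa/\theta$.

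\emph{The case $\theta=0$.} The function $C(t)=(1-t)A(t)$ tends to $c$. Its coefficients are $O(n^{-2})$, so $C'=O(\Lambda)$. Also $U=B/C=O(\Lambda)$ and $B'\sim c\kappa/(1-t)$. Therefore
\[
U'=\frac{B'-UC'}{C}\sim\frac{\kappa}{1-t},\qquad\text{and so}\qquad\sum_{k\le n}kq_k\sim\kappa n.
\]
Let $m,n\to\infty$ with $n/m\to\lambda>1$. The weighted average $\sum_{m<k\le n}kq_k\big/\sum_{m<k\le n}k$ lies between $q_n$ and $q_m$, and it is asymptotic to $2\kappa/(m+n)$. Hence $\limsup nq_n\le2\kappa\lambda/(1+\lambda)$ and $\liminf mq_m\ge2\kappa/(1+\lambda)$. Let $\lambda\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm class} and \ref{thm zero}]
Take $Y_0=0$ in Theorem \ref{thm life}, so that $\tau$ is the return time to $0$. Then $P(\tau=\infty)>0$ exactly when $\theta>1$, and $E[\tau]<\infty$ exactly when $\theta<0$. In the latter case,
\[
\frac1{\pi(0)}=E[\tau]=1-\frac{\mu}{\mu+\nu-\rho}=\frac{\nu-\rho}{\mu+\nu-\rho}.\qedhere
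\]
\end{proof}

\subsection{Proof of the result on the stationary mean}
As in \cite{BS08,Car26}, we begin with a functional equation. We do not iterate it, but divide it by $(1-s)^2$ and let $s\uparrow1$.

\begin{proof}[Proof of Theorem \ref{thm mean}]
Let $Y_0\sim\pi$. Let $W=(Y_0+I_0-K_0)^+$ be the number of individuals who reproduce, and let $\psi(s)=E[s^W;W>0]$. We have $Y_1\sim\pi$ and $\{W=0\}=\{Y_1=0\}$. So Theorem \ref{thm zero} gives $\psi(1)=\eta$, and
\[
E[s^{Y_0}]=E[s^{Y_1}]=1-\eta+J(s)\psi(F(s)),\qquad\bar\pi=\eta\nu+E[W].
\]
Apply \eqref{geometric} with $N=Y_0+I_0$, and put $H(s)=I(s)J(s)-G(s)$. After rearranging,
\begin{equation}\label{functional}
I(s)J(s)\bigl(\psi(F(s))-\psi(s)\bigr)+H(s)\bigl(\psi(s)-\eta\bigr)=(1-\eta)\bigl(1-I(s)\bigr)-\eta H(s).
\end{equation}
Note that $H(1)=0$, $H'(1)=\mu+\nu-\rho=\theta\sigma^2/2$, and $H''(1)=I''(1)+J''(1)+2\mu\nu+2\rho$. So at $s=1$ the right side of \eqref{functional} vanishes together with its first derivative, and its second derivative is $-\Delta$.

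Consider the two slopes
\[
\ell(s)=\frac{\psi(F(s))-\psi(s)}{F(s)-s},\qquad m(s)=\frac{\psi(1)-\psi(s)}{1-s}.
\]
By convexity, $0\le\psi'(s)\le\ell(s)\le m(s)\le E[W]$. Hence both slopes tend to $E[W]\in[0,\infty]$ as $s\uparrow1$. Dividing \eqref{functional} by $\sigma^2(1-s)^2/2$ and using \eqref{taylor}, we obtain
\begin{equation}\label{slopes}
(1+o(1))\,\ell(s)+(\theta+o(1))\,m(s)\longrightarrow-\Delta/\sigma^2.
\end{equation}
If $E[W]<\infty$, this says that $(1+\theta)E[W]=-\Delta/\sigma^2<0$, which forces $\theta<-1$ and gives \eqref{mean}. Conversely, suppose $\theta<-1$. The left side of \eqref{slopes} is at most $(1+\theta+o(1))\,m(s)$, so $m(s)$ stays bounded and $E[W]<\infty$.
\end{proof}

\section{Speed and escape probability of the HYC walk}\label{sec hyc}

We return to the chain $V$ of Section \ref{sec reduction}, with $p>1/2$. Nothing from Sections \ref{sec general} and \ref{sec proofs} is used here.

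The geometric law $\gamma_j$ with mean $j\in\N_0$ gives mass $\bigl(\frac j{j+1}\bigr)^k$ to $\{k,k+1,\dots\}$. In particular, $\gamma_j(0)=\frac1{j+1}$, and $\gamma_0$ is the point mass at $0$. That geometric offspring preserve geometric laws is the classical linear fractional computation \cite[Section I.4]{AN72}. The next lemma shows that the cookie only adds a chance of restarting from $\gamma_0$. It is an intertwining of Markov chains, of the kind studied in \cite{RP81}.

\begin{lemma}\label{lem key}
If $V_0\sim\gamma_j$, then $V_1\sim r_j\gamma_{j+1}+(1-r_j)\gamma_0$, where $r_j=\dfrac{j+2}{j+1+\rho}$.
\end{lemma}

\begin{proof}
Take a word as in Section \ref{sec reduction}, and mark each $\rr$ independently with probability $\frac1{j+1}$. The number of $\rr$'s before the first marked one has law $\gamma_j$ and is independent of the word. So $V_1$ is distributed as the number of $\lf$'s before the first marked $\rr$.

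Erase the unmarked $\rr$'s. The first remaining letter is $\lf$ with probability
\[
\frac{1-p}{1-p+p/(j+1)}=\frac{j+1}{j+1+\rho}.
\]
After an $\lf$, the same computation applies with $1/2$ in place of $p$, so each further remaining letter is $\lf$ with probability $\frac{j+1}{j+2}$. Hence, for $k\ge1$,
\[
P(V_1\ge k)=\frac{j+1}{j+1+\rho}\Bigl(\frac{j+1}{j+2}\Bigr)^{k-1}=r_j\Bigl(\frac{j+1}{j+2}\Bigr)^k.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop pi}
For $\rho>2$, the measure $\pi$ in \eqref{pi} is a stationary distribution of $V$, and $\pi(0)=\frac{\rho-2}{\rho-1}$. Its mean is $\frac2{\rho-3}$ for $\rho>3$, and is infinite for $2<\rho\le3$.
\end{proposition}

\begin{proof}
The weights in \eqref{pi} satisfy $w_{j+1}=r_jw_j$. Since $r_j=1-(\rho-1)/j+O(j^{-2})$, we have $w_j\asymp j^{1-\rho}$. By Lemma \ref{lem key}, one step of the chain sends $\pi$ to
\[
\sum_{j\ge0}w_{j+1}\gamma_{j+1}+\sum_{j\ge0}(w_j-w_{j+1})\gamma_0=\pi.
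\]
Put $h_j=(j+\rho)w_j\asymp j^{2-\rho}$. Then $h_0=\rho-2$ and $h_{j+1}=(j+2)w_j$, so
\begin{align*}
h_j-h_{j+1}&=(\rho-2)\,w_j,\\
\frac{h_j}{j+1}-\frac{h_{j+1}}{j+2}&=(\rho-1)\,\frac{w_j}{j+1},\\
jh_j-(j+1)h_{j+1}&=(\rho-3)\,jw_j-2w_j.
\end{align*}
Sum each line over $j\ge0$. The first gives $\sum w_j=1$. The second gives $\pi(0)=\sum\frac{w_j}{j+1}=\frac{\rho-2}{\rho-1}$. If $\rho>3$, then $jh_j\to0$, and the third gives $\bar\pi=\sum jw_j=\frac2{\rho-3}$. If $\rho\le3$, then $\sum jw_j$ diverges because $jw_j\asymp j^{2-\rho}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm escape} and \ref{thm speed}]
Combine Lemma \ref{lem reduction} with Proposition \ref{prop pi}. For $p>2/3$,
\[
P_1(T_0=\infty)=\frac{\rho-2}{\rho-1}=\frac{3p-2}{2p-1}.
\]
For $p>3/4$, almost surely,
\[
\lim_{n\to\infty}\frac{X_n}n=\frac1{1+4/(\rho-3)}=\frac{\rho-3}{\rho+1}=4p-3.
\]
For $p=3/4$ we have $\bar\pi=\infty$, so the limit is $0=4p-3$.
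\end{proof}

\end{document}
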